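\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}

\newcommand\Aut{{\rm Aut}}
\newcommand\Sym{{\rm Sym}}
\newcommand\Haar{{\rm Haar}}
\newcommand\PX{{\rm PX}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\PSL{{\rm PSL}}
\newcommand\PGL{{\rm PGL}}
\newcommand\Sp{{\rm Sp}}
\newcommand\K{{\rm K}}
\newcommand\FF{\mathbb{F}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Cen{\mathbf{Z}}

\begin{document}
\title{The structure of arc-transitive bicirculants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a decomposition theorem for finite arc-transitive bicirculants of arbitrary valency. Such a graph either arises, by one of a few explicit constructions, from a smaller arc-transitive circulant or bicirculant or from an edge-transitive cyclic Haar graph, or its semiregular cyclic group has a subgroup of index at most $12$ that is normal in the full automorphism group. The bound $12$ is sharp. We also classify completely the edge-transitive cyclic Haar graphs, and the arc-transitive bicirculants and dihedrants whose order is twice an odd number.
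\end{abstract}

\maketitle

\noindent{\bf Keywords:} bicirculant, dihedrant, Haar graph, arc-transitive graph.

\noindent{\bf Math. Subj. Class.:} 05E18; 20B25

\section{Introduction}

Let $H$ be a cyclic group of automorphisms of a finite graph, acting semiregularly on the vertices. The graph is a \emph{circulant} over $H$ if $H$ has one orbit, and a \emph{bicirculant} over $H$ if $H$ has two. Examples of bicirculants are the \emph{dihedrants} (Cayley graphs of dihedral groups) and the \emph{cyclic Haar graphs} $\Haar(H,S)$ of \cite{HMP}. The latter have vertex set $H\times\{0,1\}$, with $(a,0)$ adjacent to $(b,1)$ when $b-a\in S$.

The arc-transitive bicirculants are known for valency three \cite{FGW,MP,P}, four \cite{KKMW} and five \cite{AHK}. For larger valency, Jin \cite{Jin} treated the $2$-arc-transitive graphs, while Kov\'acs and Ruff \cite{KR} and Kov\'acs \cite{K22} studied graphs in which an $H$-orbit induces a cycle. Even for dihedrants, the classification of the arc-transitive graphs is recorded as open in \cite{HX}.

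The general result on arc-transitive bicirculants is due to Devillers, Giudici and Jin \cite{DGJ}. They showed that each connected one, other than $\K_2$, is a normal $r$-cover of a graph from an explicit list. This identifies a quotient of the graph, but does not describe the normal subgroup or the cover. For circulants more is known. Kov\'acs \cite{K04} and Li \cite{Li05} proved that a connected arc-transitive circulant over $H$ is complete, or is a lexicographic or direct product involving a smaller arc-transitive circulant, or has $H$ normal in its automorphism group; see \cite{K04,LXZ} for an explicit form.

Our main theorem does the same for bicirculants: it describes the graph itself rather than a quotient. The constructions are defined in Subsection \ref{sec:graphs}.

\begin{theo}\label{main}
Let $\Gamma$ be a connected arc-transitive bicirculant over a group $H$ of order $n$. Then at least one of the following holds.
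\begin{enumerate}[{\rm (a)}]
\item $\Gamma\cong\Sigma[\overline{\K_b}]$ with $b\geq2$, or $\Gamma\cong\K_m\times\Sigma$ with $m\geq5$, where $\Sigma$ is an arc-transitive circulant or bicirculant.
\item $\Gamma\cong\Lambda\otimes_R\Sigma$, where $(\Lambda,R)$ is one of the frames {\rm(F1)--(F4)}, and the standard double cover of $\Sigma$ is an arc-transitive bicirculant with fewer vertices than $\Gamma$.
\item $\Gamma\cong F(\Sigma)$ for an admissible arc-transitive circulant $\Sigma$.
\item $\Gamma\cong\PX(n,S)$, where $\Haar(\ZZ_n,S)$ is edge-transitive.
\item A subgroup of index at most $12$ in $H$ is normal in $\Aut(\Gamma)$.
\end{enumerate}
The number $12$ cannot be replaced by a smaller one.
\end{theo}

In case (e), $\Gamma$ is a normal $r$-cover, with a cyclic semiregular group, of a graph on at most $24$ vertices. Like the theorem of Kov\'acs and Li, Theorem \ref{main} is a recursive necessary condition. We do not list the graphs in (e), nor decide in general which inputs to (b) and (d) give arc-transitive bicirculants. We do obtain complete classifications when the $H$-orbits are the halves of a bipartite graph, and when $n$ is odd.

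If $S$ is a union of cosets of a subgroup of order $b$, then $\Haar(H,S)$ is the lexicographic product of a cyclic Haar graph and $\overline{\K_b}$. So it suffices to treat the case where this happens only for $b=1$, and we then call $S$ \emph{aperiodic}.

\begin{theo}\label{haar}
Let $S$ be an aperiodic subset of a cyclic group $H$, with $\Haar(H,S)$ connected. Then $\Haar(H,S)$ is edge-transitive if and only if $S$ is a translate of $D_0+D_1+\dots+D_s$, where $s\geq0$ and the following hold for some $Z\leq H$.
\begin{enumerate}[{\rm (1)}]
\item For $1\leq i\leq s$ there is a basic triple $(L_i,R_i,D_i)$ with $L_i\leq H$ and $L_i\cap Z=R_i$, and $H/Z$ is the direct sum of the groups $(L_i+Z)/Z$.
\item $D_0$ is an orbit of a group of permutations $x\mapsto ux+b$ of $Z$.
\item If $(L_i,R_i,D_i)$ has type {\rm(B4)} in characteristic $p$, then every multiplier $u$ in {\rm(2)} is congruent modulo $|R_i|$ to a power of $p$.
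\end{enumerate}
\end{theo}

\begin{corol}\label{odd}
Let $n$ be odd. A connected graph of order $2n$ is an arc-transitive bicirculant if and only if it is one of the following, where $b\geq1$:
\begin{enumerate}[{\rm (a)}]
\item an arc-transitive circulant;
\item an edge-transitive cyclic Haar graph;
\item $(\Pi\times\Sigma)[\overline{\K_b}]$, where $\Pi$ is the Petersen graph or its complement and $\Sigma$ is an arc-transitive circulant of order prime to $5$;
\item $F(\Sigma)[\overline{\K_b}]$, where $\Sigma$ is an admissible arc-transitive circulant.
\end{enumerate}
It is an arc-transitive dihedrant if and only if it is as in {\rm(a)} or {\rm(b)}.
\end{corol}

Whereas \cite{DGJ} factors out a large normal subgroup, we remove twin vertices and study the generalised Fitting subgroup. Section \ref{sec:abelian} deals with abelian normal subgroups that are not semiregular; these lead to (d). Section \ref{sec:core} treats the rest of the Fitting subgroup and gives (e). Section \ref{sec:comp} shows that a component forces one of (a)--(c). As in \cite{DGJ}, we use the work of Jones, Li and M\"uller on primitive groups, and hence the classification of finite simple groups. Theorem \ref{haar} and Corollary \ref{odd} are proved in Section \ref{sec:last}.

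\section{Preliminaries}

In this section we fix notation, define the graphs, and collect the tools used later.

\subsection{Groups and graphs}

The graph $\Gamma$ is always finite, simple and connected. Auxiliary graphs and digraphs $\Sigma$ may be disconnected and may have loops. We write $\Sigma[\overline{\K_b}]$ for the lexicographic product and $\times$ for the direct product; thus $\K_m=\K_m\times\Sigma$ when $\Sigma$ is a single loop. The \emph{standard double cover} $\widehat\Sigma$ of a digraph $\Sigma$ has vertex set $V(\Sigma)\times\{0,1\}$ and an edge $\{(x,0),(y,1)\}$ for each arc $(x,y)$. Distinct vertices are \emph{twins} if they have the same neighbours. The quotient of $\Gamma$ by the orbits of a group $N$ is $\Gamma_N$.

For a group $X$ we write $\Cen(X)$ for its centre and $X^k$ for the subgroup generated by its $k$th powers. A \emph{component} is a subnormal quasisimple subgroup, $E(X)$ is the product of the components, $F(X)$ is the Fitting subgroup, and $F^*(X)=F(X)E(X)$. Distinct components commute, a component centralises every normal subgroup not containing it, and $C_X(F^*(X))=\Cen(F(X))$; see \cite[\S31]{Asch}. Facts about particular simple groups and their covers are taken from \cite{Atlas}.

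\subsection{The graphs appearing in Theorem \ref{main}}\label{sec:graphs}

A \emph{basic triple} $(L,R,D)$ consists of a cyclic group $L$, a subgroup $R$ and a subset $D$, and is isomorphic to one of the following. Traces are taken from $\FF_{q^d}$ to $\FF_q$.
\begin{enumerate}[(B1)]
\item $L=\ZZ_m$ with $m\geq4$, $R$ is trivial, and $D=L\setminus\{0\}$.
\item $L=\ZZ_{11}$, $R$ is trivial, and $D$ is $\{1,3,4,5,9\}$ or its complement.
\item $L=\FF_{q^d}^*/\FF_q^*$ with $d\geq3$, $R$ is trivial, and $D$ is the image of the non-zero elements of trace $0$.
\item $L=\FF_{q^d}^*/N$ with $N\leq\FF_q^*$, $d\geq2$ and $q^d>4$, $R=\FF_q^*/N$, and $D$ is the image of the elements of trace $1$.
\item $L=\ZZ_{14}$, $R=\{0,7\}$ and $D=\{0,1,9,11\}$.
\end{enumerate}
In each case $D$ meets every coset of $R$ at most once. These are classical difference sets and relative difference sets, and their Haar graphs are known from the study of $2$-arc-transitive dihedrants \cite{DMM,QDK}.

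A \emph{frame} $(\Lambda,R)$ is one of the following digraphs, with a cyclic group $R$ acting semiregularly on its vertices.
\begin{enumerate}[(F1)]
\item $\Haar(L,D)$, oriented from $L\times\{0\}$ to $L\times\{1\}$, for a triple $(L,R,D)$ of type (B2)--(B5) with $|L:R|\geq5$.
\item The vertices are the signed rows $\pm r_i$ and signed columns $\pm c_j$ of a Hadamard matrix $(a_{ij})$ of order $12$, the arcs are the pairs $(\epsilon r_i,\epsilon a_{ij}c_j)$ with $\epsilon=\pm1$, and $R=\{\pm1\}$.
\item The vertices are the non-zero vectors of $\FF_q^2$ with $q\geq5$ odd, the arcs are the pairs $(x,y)$ with $\det(x,y)=1$, and $R=\FF_q^*$.
\item The vertices are the $40$ cosets of a subgroup $X$ of order $3$ in $T=\SL(2,5)$, $R=N_T(X)/X\cong\ZZ_4$, and the arcs form a $T$-orbit of pairs of vertices from different $R$-orbits.
\end{enumerate}
Let $R$ also act on the vertices of a digraph $\Sigma$, not necessarily faithfully or by automorphisms. The vertices $x\otimes\phi$ of $\Lambda\otimes_R\Sigma$ are obtained from $V(\Lambda)\times V(\Sigma)$ by identifying $(x^r,\phi)$ with $(x,\phi^r)$ for $r\in R$. Its edges are the pairs $\{x\otimes\phi,y\otimes\psi\}$, where $(x,y)$ and $(\phi,\psi)$ are arcs.

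A circulant $\Sigma$ over $\ZZ_m$ is \emph{admissible} if $3\mid m$, $7\nmid m$, and some arc-transitive group of automorphisms preserves the partition into cosets of the subgroup of order $3$. The vertices of $F(\Sigma)$ are the bijections from a line of the Fano plane to one of these cosets. Two of them, $f$ and $g$, are adjacent if their domains meet in exactly one point $x$, and $f(x)$ is adjacent to $g(x)$.

Finally, let $n$ be even, let $r\geq3$ divide $n/2$, and let $S\subseteq1+r\ZZ_n$. The vertices of $\PX(n,S)$ are the pairs $(a,a')\in\ZZ_n^2$ with $a'-a\in\{0,n/2\}$, and there is an edge joining $(a,a')$ and $(b,b')$ whenever $b-a'\in S$. The valency is $4|S|$, and $S=\{1\}$ gives the Praeger--Xu graph $C(2,n/2,2)$ of \cite{PX}.

\begin{lemma}\label{frames}
The Haar graph of a basic triple has an edge-transitive group that preserves its halves and centralises $R$. Each frame has a quasisimple group of automorphisms that centralises $R$ and is transitive on its arcs.
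\end{lemma}
\begin{proof}
For (B1)--(B4) use $S_m$, $\PSL(2,11)$ and the groups induced by $\SL(d,q)$, viewing $(b,1)$ as a vector and $(a,0)$ as the linear form $x\mapsto{\rm Tr}(x/a)$. For (F2) use $2.M_{12}$, which acts on rows and columns through the two actions of $M_{12}$ of degree $12$, with vertex stabiliser $M_{11}$ \cite{Hall}. For (F3) and (F4) use $\SL(2,q)$ and $\SL(2,5)$.

For (B5), let $T=\SL(3,2)$, and let $\delta,\varepsilon$ be a non-incident point and line. The group $T_{\delta\varepsilon}\cong S_3$ meets both $T_\delta'$ and $T_\varepsilon'$ in $\ZZ_3$. So the $T$-orbit of the pair of cosets $\{T_\delta',T_\varepsilon'\}$ is the edge set of a double cover of the non-incidence graph, admitting $T\times\ZZ_2$. The cover is connected since $T$ has no subgroup of index $2$, and it is a Haar graph over $\ZZ_7\times\ZZ_2$. An element of order $3$ normalising $\ZZ_7$ fixes an edge. Hence the connection set can be taken to be $\{0\}\cup x\{1,9,11\}$, and $x$ is a unit by connectivity.
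\end{proof}

\subsection{Basic lemmas}

From now on, unless stated otherwise, we assume:
\begin{quote}
$\Gamma$ is a connected bicirculant over $H$ without twins, $|H|=n$, and $G$ is an arc-transitive group with $H\leq G\leq\Aut(\Gamma)$.
\end{quote}
We put
\[ Z=\bigcap_{g\in G}H^g,\qquad E=E(G),\qquad J=C_H(E), \]
so that $Z\leq J$. By connectivity, a $G$-equivariant map on $V(\Gamma)$ that agrees on the two ends of one edge is constant. We use this often.

Consider a $G$-invariant partition with parts of size $b$ (compare \cite[Lemma 3.1]{DGJ} and \cite{KR}). If some part meets both $H$-orbits, then $H$ is transitive on the parts, and their common stabiliser in $H$ has order $b/2$. We then call the partition \emph{mixed}. Otherwise the parts are the orbits of the subgroup of order $b$ in $H$, and the partition is \emph{pure}. A normal subgroup $X$ of $G$ is called pure or mixed according to its orbits, and $H[X]$ denotes their common stabiliser in $H$.

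\begin{lemma}\label{affine}
Let $Y<X$ be normal in $G$, with $X/Y$ an elementary abelian $p$-group and $|X:X_vY|=p^e>1$. Let $l$ generate $H[X]$. Then $l$ induces a unipotent automorphism $\alpha$ of $X/X_vY$, and the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $X$ is pure or $Y$ is mixed, then $l$ has a single cycle on the $Y$-orbits in $v^X$. Either $e=1$, or $p^e=4$ and $\alpha$ has order $2$.
\item Otherwise $p=2$ and $e\leq4$. Moreover $\alpha=1$ if $e\leq2$, $\alpha\neq1$ if $e=3$, and $\alpha$ is a single Jordan block if $e=4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $Y$-orbits in $v^X$ form an affine space of dimension $e$, on which $l$ acts as an affine map. It has one cycle in (1) and two cycles of equal length in (2). Represent it by a unipotent matrix of size $e+1$. If its order is $p^j>1$, then it has a Jordan block of size greater than $p^{j-1}$, so $p^{j-1}\leq e$. Taking $j=e$ or $j=e-1$ gives the result; for $p^e=4$, note that a double transposition is a translation and a $4$-cycle is not.
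\end{proof}

\begin{lemma}\label{twin}
\begin{enumerate}[{\rm (1)}]
\item If $x\in G_vG_w$ for every neighbour $w$ of $v$, then $x\in G_v$.
\item A normal $p$-subgroup of $G$ with orbits of length $p$ has order $p$.
\item Suppose that the orbits of $L\leq H$ form a $G$-invariant partition, and let $\{v,w\}$ be an edge. If $g\in\Aut(\Gamma)$ acts on $v^L$ as $a\in L$ and on $w^L$ as $b\in L$, then $a=b$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vertex $v^x$ is adjacent to every neighbour of $v$.

(2) Call the subgroup $P$. By (1), $P\neq P_vP_w$ for some edge. So $P_v=P_w$, and all vertex stabilisers in $P$ are equal.

(3) The elements $c\in L$ such that $v$ and $v^c$ have the same neighbours in $w^L$ form a subgroup. By arc-transitivity its order does not depend on $(v,w)$, so neither does the subgroup. As $\Gamma$ has no twins, it is trivial. It contains $ab^{-1}$, because $gb^{-1}$ fixes $w^L$ pointwise.
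\end{proof}

Let $Y\leq N\leq D$ be normal in $G$, with $N/Y$ elementary abelian and $D/Y$ faithful on the $Y$-orbits. To \emph{saturate} $N$ in $D$ is to replace it by the group of all elements of $D$ that permute the $Y$-orbits inside each $N$-orbit as some element of $N$ does. The new group is normal in $G$, has the same orbits, and is elementary abelian modulo $Y$.

\subsection{Some group theory}

\begin{theo}[{\cite{Jones}, \cite[Corollary 1.2]{Li03}, \cite[Theorem 3.3]{Muller}}]\label{prim}
Let a primitive group of degree $m$ contain a semiregular cyclic subgroup $L$ with at most two orbits. Then it is affine, or it is almost simple and its socle is one of the following primitive groups:
\begin{enumerate}[{\rm (i)}]
\item $A_m$ with $m\geq6$, or $M_m$ with $m\in\{11,12,22,23,24\}$;
\item $\PSL(2,11)$ with $m=11$;
\item $A_5$ with $m=10$;
\item $\PSL(d,q)$ acting on points or hyperplanes.
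\end{enumerate}
If $L$ is transitive, then $M_{12}$, $M_{22}$, $M_{24}$ and {\rm(iii)} do not occur, and in {\rm(iv)} $L$ is a Singer subgroup of $\PGL(d,q)$ unless $(d,q)=(2,8)$ and $L\not\leq\PGL(2,8)$.
\end{theo}

\begin{lemma}\label{square}
Let $Y\leq N$ be normal in $G$, with $W=N/Y$ an elementary abelian $2$-group, and put $W_v=N_vY/Y$. Let $k\in G$ fix every $N$-orbit, with $k^s\in N$ for some $s=2^j\geq2$. Suppose that $W=W_v+W_w$, and that $q$ is a $k$-invariant quadratic form on $W$ vanishing on $W_v$ and on $W_w$. Then $q(k^sY)=0$.
\end{lemma}
\begin{proof}
Since $W=W_v+W_w$, we can write $k=gx$, where $x\in N$ and $g$ fixes $v^Y$ and $w^Y$. Then $k^s=g^sx^{g^{s-1}}\cdots x^gx$. So $g^s\in N$, and its image $u$ lies in $W_v\cap W_w$. The endomorphism $\theta=k+1$ of $W$ preserves $W_v$ and $W_w$, and satisfies $\theta^s=0$ and $\theta^{s-1}=1+k+\dots+k^{s-1}$. Write $xY=a+b$ with $a\in W_v$ and $b\in W_w$. Then $k^sY=u+a\theta^{s-1}+b\theta^{s-1}$. If $\beta$ is the bilinear form of $q$, it follows that $q(k^sY)=\beta(a\theta^{s-1},b\theta^{s-1})$. This is zero, since $W\theta$ is orthogonal to $\ker\theta$.
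\end{proof}

\section{Abelian normal subgroups}\label{sec:abelian}

In this section we control the odd part of the Fitting subgroup, and then deal with abelian normal subgroups that are not semiregular.

\begin{lemma}\label{core}
There is no pure normal subgroup $N$ of $G$ with $Z\leq N\leq C_G(Z)$ such that $N/Z$ is a $p$-group and the $N$-orbits have length $p|Z|$. Moreover, $O_p(C_G(Z))\leq Z$ for every odd prime $p$.
\end{lemma}
\begin{proof}
By Lemma \ref{twin}(3) and connectivity, $C_G(Z)/Z$ is faithful on the $Z$-orbits. So the second assertion follows from the first, on applying Lemma \ref{affine} to a minimal normal subgroup of $G/Z$.

Suppose that $N$ exists, and saturate it in $C_G(Z)$. Then $N$ is nilpotent and contains $H[N]$. Let $P$, $L$, $Y$ be the Sylow $p$-subgroups of $N$, $H[N]$, $Z$. Then $P=LP_v$, $|L:Y|=p$, $|P'|\leq p$, and $P_v$ is elementary abelian. As $L$ is not normal in $G$, we have $P_v\neq1$. By Lemma \ref{twin}(2), $Y\neq1$.

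If $p$ is odd, or $|Y|\geq4$, or $P$ is abelian, then $x\mapsto x^pY^p$ is a homomorphism from $P$ onto $Y/Y^p$ with kernel $P_vY$. So $\Omega_1(P_vY)=P_v\Omega_1(Y)$ is normal in $G$ and has orbits of length $p$, contrary to Lemma \ref{twin}(2).

Thus $|Y|=2$ and $P$ is non-abelian. Its centre lies in the abelian maximal subgroup $P_vY$, so $\Cen(P)=Y$ by Lemma \ref{twin}(2). Hence $P$ is extraspecial with an elementary abelian subgroup of index $2$, that is, $P\cong D_8$. But then $L$ is characteristic in $P$, a contradiction.
\end{proof}

For an elementary abelian $P\lhd G$, let $U_v$ be the annihilator of $P_v$ in the dual space $P^*$. These subspaces span $P^*$, and Lemma \ref{twin}(1) gives
\begin{equation}\label{span}
U_v=\sum_{w\in\Gamma(v)}(U_v\cap U_w).
\end{equation}

\begin{lemma}\label{four}
An abelian normal subgroup of $G$ that is not semiregular contains an elementary abelian $P\lhd G$ that is mixed, is not semiregular, and has orbits of length $4$.
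\end{lemma}
\begin{proof}
It contains an elementary abelian $P\lhd G$ that is not semiregular. Then $U_v\neq U_w$ for adjacent $v,w$. So the summands in \eqref{span} are proper subspaces of $U_v$. They have equal dimension and are invariant under $H[P]=\langle l\rangle$. Hence $l$ is not a single Jordan block on $U_v$. By Lemma \ref{affine}, $P$ is a mixed $2$-group, and either $\dim U_v=2$, or $\dim U_v=3$ and $l$ is a transvection on $U_v$.

In the second case some summand $U_v\cap U_w$ is not centralised by $l$. So all summands have dimension $2$, and their intersection is $[U_v,l]$. Thus $v\mapsto[U_v,l]$ is $G$-equivariant. Since $[U_v,l]=[U_v\cap U_w,l]=[U_w,l]$, it is constant, say equal to $\langle\mu\rangle$. Now $\ker\mu$ is normal in $G$, contains every $P_v$, and has orbits of length $4$. It is mixed by the first paragraph.
\end{proof}

\begin{prop}\label{px}
If some abelian normal subgroup of $G$ is not semiregular, then either Theorem {\rm\ref{main}(d)} holds or $|J:Z|\leq12$.
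\end{prop}
\begin{proof}
Take $P$ as in Lemma \ref{four} and saturate it in $G$. Then $P$ contains the involution $z$ of $H$, and $C_G(P)/P$ is faithful on the $P$-orbits. For an edge $\{v,w\}$, call the non-zero vector of $U_v\cap U_w$ its \emph{joint}. Let $I_v$ be the set of joints of the edges at $v$. By \eqref{span}, $|I_v|\in\{2,3\}$. Also $I_v$ depends only on $v^P$, so $H$ is transitive on $\mathcal I=\{I_v\mid v\in V(\Gamma)\}$.

Distinct members of $\mathcal I$ share at most one joint, and all joints lie in the same number $c\geq2$ of members. So the group $\bar H$ induced by $H$ on $P^*$ is faithful, and hence regular, on $\mathcal I$. Suppose that $\mu\in I_v$ has a stabiliser of order $s$ in $\bar H$, and put $j=|I_v\cap\mu^H|$. Then $c=sj$. If $j\geq2$, the stabiliser fixes two joints of $I_v$, so $s=1$. Two joints of $I_v$ cannot both have $j=1$, since the subgroup of order $c$ in $\bar H$ would fix both. Also $j\neq3$, since otherwise all three non-zero vectors of $U_v$ would agree on $z$, forcing $z\in P_v$. So some joint has $j=2$, and $c=2$.

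Thus the joints are the edges of a connected $G$-arc-transitive circulant $\Xi$ with vertex set $\mathcal I$ and valency $2$ or $3$. Put $r=|\mathcal I|$.

\smallskip
\emph{Case 1: $\Xi$ is a cycle.} Orient $\Xi$ cyclically and lift the orientation to $\Gamma$. Let $\mu^-$ and $\mu^+$ be the incoming and outgoing joints at $v$. Call the orbits of $v$ under $\ker\mu^-$ and $\ker\mu^+$ its in-class and out-class. If $v\to w$, then $P_vP_w=\ker\mu^+$, so the whole out-class of $v$ is joined to the whole in-class of $w$.

As $H$ is transitive on joints, every joint takes the value $1$ on $z$. So $H$ is regular on the in-classes and on the out-classes. Identify $H$ with $\ZZ_n$ so that $1$ rotates $\Xi$ by one step, and label both kinds of class by $\ZZ_n$, starting from those of one vertex. In-class $a$ meets out-class $a'$ exactly when $a'-a\in\{0,n/2\}$, and then in one vertex. Hence $\Gamma\cong\PX(n,S)$ for some $S\subseteq1+r\ZZ_n$. Here $\Haar(\ZZ_n,S)$ is the graph of joined classes, and $G$ is transitive on its edges.

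\smallskip
\emph{Case 2: $\Xi$ is cubic.} Then $\Xi$ is $\K_4$ or $\K_{3,3}$ (see \cite[Lemma 2.2]{K22}), so $r\leq6$. Exactly two of the three joints in each $I_v$ take the value $1$ on $z$. In particular $z\notin Z$, so $|Z|$ is odd.

We claim that $O_2(C_G(P))=P$. If not, choose $N\lhd G$ in $C_G(P)$ with $W=N/P$ a non-trivial elementary abelian $2$-group, and saturate it in $C_G(P)$. Put $W_v=N_vP/P$ and $H[N]=\langle k\rangle$. By Lemma \ref{affine}, $|W:W_v|$ is $2$ or $4$, and $N$ contains $y=k$ or $y=k^2$ respectively, with $y^2=z$. For a joint $\mu$, define a quadratic form on $W$ by $q_\mu(xP)=\mu(x^2)$. These forms are permuted transitively by $G$, and $q_\mu(yP)=\mu(z)$, so they are non-zero. The three forms with $\mu\in I_v$ vanish on $W_v$ and have sum zero. In particular they are distinct.

Suppose that $W_v=\ker\lambda_v$ is a hyperplane, so that $\lambda_v(yP)=1$. Take an edge $\{v,w\}$ whose joint has $\mu(z)=0$. If $\lambda_v\neq\lambda_w$, then $q_\mu=\lambda_v\lambda_w$ takes the value $1$ on $yP$, which is false. So $\lambda_v$ is independent of $v$, and $|W|=2$. This leaves no room for three distinct forms.

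Hence $|W:W_v|=4$ for every choice of $N$. As $I_v$ is constant on $N$-orbits, $k$ centralises $P$ and preserves every $q_\mu$. Also $k$ fixes a unique non-zero vector in the annihilator $W_v^\perp\leq W^*$. Take an edge $\{v,w\}$ whose joint has $\mu(z)=1$. By Lemma \ref{square}, $W_v^\perp\cap W_w^\perp\neq0$. If this intersection has dimension $1$, then for every edge the intersection is spanned by the $k$-fixed vector at either end. So that vector is independent of the vertex and is fixed by $G$, and its kernel gives the hyperplane case, which is impossible. Thus $W_v=W_w$ and $|W|=4$. But now the three non-zero $k$-invariant quadratic forms on $W$ have different numbers of zeros, so they are not conjugate. This proves the claim.

By the claim and Lemma \ref{core}, $D=C_G(PZ)$ has $F(D)=PZ$. The subgroup $J\cap H^r$ of $D$ centralises $F^*(D)$, so it lies in $H\cap PZ=\langle z\rangle Z$. Therefore $|J:Z|\leq2r\leq12$.
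\end{proof}

\section{The core of the cyclic group}\label{sec:core}

Let $C$ be the normal closure of $H$ in $G$; it centralises $Z$. In this section we assume that \emph{every abelian normal subgroup of $G$ contained in $C$ is semiregular}.

Let $Z_0$ be the Sylow $2$-subgroup of $Z$. Let $A$ be maximal among the abelian $2$-subgroups of $C$ that are normal in $G$, so that $Z_0\leq A$. Put
\[ Q=O_2(C_C(A)),\quad W=Q/A,\quad W_v=Q_vA/A,\quad |W:W_v|=2^e,\quad H[Q]=\langle k\rangle. \]
The first two parts of the next lemma adapt a standard argument from the theory of soluble linear groups.

\begin{lemma}\label{Q}
\begin{enumerate}[{\rm (1)}]
\item $\Cen(Q)=A$, the groups $W$ and $Q_v$ are elementary abelian, and $\bigcap_vW_v=0$. No non-zero $G$-invariant subspace of $W$ has abelian preimage.
\item An element of $C$ centralising $E$, $A$ and $W$ lies in $QZ$. The kernel of $G$ on the $Q$-orbits centralises $E$.
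\item If a $G$-invariant subspace $W_0$ contains the $W_v$ with index $2$, then $|W_0|=4$ and each of its subgroups of order $2$ is some $W_v$. In particular, if $e=1$, then $|W|=4$ and $Q^2=A^2\neq1$.
\item Let $e=2$, and suppose that $A$ is mixed, or that $A=Z_0$ and $Q$ is pure. Then $k$ induces an involution on $W$. Either $|W|=4$, or $|W|=16$ and $W=W_v\oplus W_w$ for some $v,w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By maximality, every abelian subgroup of $Q$ that is normal in $G$ lies in $A$. If $Q$ had class $j\geq3$, then $\gamma_{j-1}(Q)$ would contradict this. So $W$ is abelian. If it had exponent $2^j$ with $j\geq2$, then $Q^{2^{j-1}}$ would give a contradiction. Finally, $Q_v$ embeds in $W$, so $Q_vA$ is abelian and $\bigcap_vQ_vA=A$.

(2) Put $D=C_C(A)$, so that $F(D)=QZ$ by Lemma \ref{core}. The elements in question form a normal subgroup $M$ of $D$. Now $C_M(Q)\leq\Cen(F(D))=AZ\leq\Cen(M)$, and $M/C_M(Q)$ embeds in ${\rm Hom}(W,A)$. So $M$ is nilpotent, and $M\leq QZ$. A component centralises $Q$, and the centraliser of a transitive $2$-group is a $2$-group. So no component lies in the kernel on the $Q$-orbits, which gives the second statement.

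(3) The preimage of $W_0$ has centre $A$, so $|W_0|>2$ and there are distinct $W_v$ and $W_w$. The preimage of $W_v\cap W_w$ is central in that of $W_0$. Hence $W_v\cap W_w=0$ and $|W_0|=4$. By (1), $G$ fixes none of the three subgroups of order $2$, so it is transitive on them. If $e=1$, then the non-abelian group $Q$ is therefore the union of the groups $Q_vA$.

(4) By Lemma \ref{affine}, $k$ is a transvection on each annihilator $W_v^\perp\leq W^*$, and these span $W^*$. If all $W_v$ are equal, then $|W|=4$. If $W=W_v+W_w$ for some $v,w$, then $W_v\cap W_w$ has central preimage and is zero. Otherwise the $W_v^\perp$ have a common $k$-fixed vector spanning their intersection. Its kernel $W_0$ is as in (3), so $|W|=8$. If $A=Z_0$ this is impossible, since commutation defines a non-degenerate alternating form on $W$. If $A$ is mixed, then $H$ is transitive on the three subspaces $W_v$, and so induces an element of order $6$ in $\GL(3,2)$, which is also impossible.
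\end{proof}

\begin{prop}\label{twelve}
Under the assumption of this section, $|J:Z|\leq12$.
\end{prop}
\begin{proof}
Let $o$ be the order of the group induced by $H$ on $A\times W$, and put $c=|H\cap Q:Z_0|$. By Lemma \ref{Q}(2), $|J:Z|$ divides $oc$. It therefore also divides $o't$, where $o'$ is the odd part of $o$ and $t$ is the $2$-part of $|H:Z|$. Write $\bar A=A/Z_0$.

We need the following observation.
\begin{quote}
$(*)$ Let $Y<X\leq A$ be normal in $G$, with $X/Y$ elementary abelian of order $2^f$ and not centralised by $H[X]$. Then $H$ induces a $2$-group on $X/Y$, and $|H:H[X]|$ is odd, or possibly twice odd if $f=3$.
\end{quote}
Indeed, by Lemma \ref{affine}, $f\leq4$ and $H[X]$ induces a group of even order, of order $4$ if $f=4$. The even element orders are $2$ in $\GL(2,2)$, and $2,4$ in $\GL(3,2)$, and $2,4,6$ in $\GL(4,2)\cong A_8$. This gives $(*)$.

\smallskip
\emph{Case 1: $A=Z_0$.} Here $c\leq2$, and $W$ is a symplectic space of dimension $2d$, say. The $W_v$ are totally isotropic, so $d\leq e\leq4$. If $d\leq2$, then $o\leq6$ because $\Sp(4,2)\cong S_6$. So assume that $d\geq3$. Then $k$ has order $2^{e-1}$ modulo $Z_0$. By Lemma \ref{affine}, $k$ does not centralise $W$ but $k^4$ does, so $k^4\in Q$.

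If $c=1$, then $e=3=d$ and $k$ has order $4$ on $W$. The element orders in $\Sp(6,2)$ divisible by $4$ are $4$, $8$ and $12$, so $o\leq12$.

Let $c=2$, and let $y$ generate $H\cap Q$. If $|Z_0|\geq4$, then squaring induces a non-zero $G$-invariant linear map $W\to Z_0/Z_0^2$. So $G$ fixes a non-zero vector of $W$, contrary to Lemma \ref{Q}(1). Thus $|Z_0|=2$, and squaring is a quadratic form for which the $W_v$ are totally singular and $yA$ is non-singular.

If $d=4$, then $k$ is a single Jordan block on each $W_v$, since $W_v$ is dual to $W/W_v$. Every non-zero intersection $W_v\cap W_w$ contains the $k$-fixed vector of $W_v$, so $W_v\cap W_w=0$ for some $w$. Lemma \ref{square} now gives $k^8=1$, whereas $k$ has order $16$.

So $d=3$, and $H$ acts inside the stabiliser $\ZZ_2\times S_6$ of a non-singular vector in ${\rm O}^\pm(6,2)$. Hence $o\leq6$ or $o=10$. In the latter case $k$ induces the central involution, which is the transvection with centre $yA$. Then $e=3$, so $W_v$ is its own perpendicular space. As $W_v$ does not contain $yA$, it is not $k$-invariant, a contradiction. So $oc\leq12$.

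\smallskip
\emph{Case 2: $A$ has rank at least $3$.} Apply $(*)$ to $\Omega_1(A)$. The odd part of $H$ centralises $\Omega_1(A)$, and hence $A$, and the $2$-part of $n$ is at most $8$. The $Q$-orbits have length $2^e|A|$, which divides $2n$. So if $e>0$, then $e=1$ and $A\cong\ZZ_2^3$, contrary to Lemma \ref{Q}(3). Thus $W=0$, $o'=1$ and $t\leq8$.

\smallskip
In the remaining cases $\bar A$ has rank $1$ or $2$. We call a subgroup of $\bar A$ pure or mixed according to its preimage. By Lemma \ref{core}, a $G$-invariant subgroup of order $2$ is mixed.

\smallskip
\emph{Case 3: $\Omega_1(\bar A)$ is pure.} It has order $4$ and $(*)$ applies to it. So $t=4$, the odd part of $H$ centralises $A$, and $e\leq1$. By Lemma \ref{Q}(3), $o'\leq3$.

\smallskip
\emph{Case 4: $\Omega_1(\bar A)$ is mixed and different from $\bar A$.} Let $X/Z_0=\Omega_2(\bar A)$ and $Y=X^2Z_0$. Then $Y/Z_0$ is $\Omega_1(\bar A)$ or has order $2$, so $Y$ is mixed. If $\bar A$ has rank $2$, then $(*)$ applies to $X/Y$. If $\bar A$ is cyclic, then $H[X]$ acts on the four $Z_0$-orbits in an $X$-orbit as an involution interchanging the two $Y$-orbits. This involution is not induced by $X$, so it inverts $X/Z_0$. In both cases $|H:H[X]|$ is odd and $H$ induces a $2$-group on $X$. So $X$ has an odd number of orbits, whence $Q=A=X$, $o'=1$ and $t=|X:Z_0|/2\leq8$.

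\smallskip
\emph{Case 5: $\bar A$ is mixed and elementary abelian of order $2$ or $4$.} Here $e\leq2$, and $H[A]=\langle k^{2^e}\rangle$ has order $|A|/2$.

Suppose first that $H[A]\not\leq A$, so that $|H[A]:Z_0|=2$. The elements of $C$ that centralise $A$ and fix all its orbits form an abelian normal $2$-subgroup of $G$, which must be $A$. So $H[A]$ does not centralise $A$, and $c=1$. An automorphism of $A$ that is trivial on $Z_0$ and $\bar A$ has order at most $2$. Hence $H$ induces on $A$ a group of order dividing $4$ or $6$. It follows that $e\leq1$, and that $o$ divides $12$.

Now let $H[A]\leq A$. Then $H$ centralises a subgroup of index $2$ in $A$, and so induces on $A$ a group of order at most $2$. By Lemma \ref{Q}(3,4), $o\leq6$. As $c\leq4$, we may assume that $c=4$. A generator $y$ of $H\cap Q$ then has $y^2\notin Z_0$, so $y^2\notin A^2$. By Lemma \ref{Q}(3), $e=2$, and we may take $y=k^2$. If $|W|=4$, then $o=2$ and we are done.

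Otherwise $W=W_v\oplus W_w$ has order $16$. Choose a homomorphism $\mu:A\to\FF_2$ with $\mu(y^2)=1$, and put $q(xA)=\mu(x^2)$. This quadratic form vanishes on every $W_u$, so by Lemma \ref{square} it is not $k$-invariant. Hence $k$ does not centralise $A$, and $|H:\langle k\rangle|$ is odd. The subspaces $W_u$ form one $H$-orbit and are fixed by $k$. Their number is therefore an odd divisor of $o$, so there are three of them, and they are pairwise complementary. But only one non-zero quadratic form on $\FF_2^4$ vanishes on three pairwise complementary $2$-spaces, since such forms correspond to alternating forms on $\FF_2^2$. So $q$ is $k$-invariant, a contradiction.
\end{proof}

\section{Components}\label{sec:comp}

In this section we decompose $\Gamma$ when $E\neq1$, and complete the proof of Theorem \ref{main}.

\begin{lemma}\label{normal}
Every component $T$ of $G$ is normal. There is a $G$-equivariant map $\pi$ from $V(\Gamma)$ to the set of maximal subgroups of $T$ such that $T$ induces on each class $\pi(v)^T$ one of the groups in Theorem {\rm\ref{prim}(i)--(iv)}.
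\end{lemma}
\begin{proof}
Let $M$ be the normal closure of $T$, and let $B$ be an $M$-orbit. Choose a $G_B$-invariant partition $\Delta$ of $B$, with $m>1$ parts, on which $G_B$ is primitive. Theorem \ref{prim} applies, using $H[M]$. The image of $M$ is a non-trivial normal subgroup and a product of components, so the primitive group is not affine. Hence exactly one conjugate $T_B$ of $T$ acts non-trivially on $\Delta$, and it induces the socle. Transport $\Delta$ and $T_B$ by $G$ to the other $M$-orbits. Every conjugate of $T$ is then some $T_{B'}$, so $H[M]^m$ centralises $M/\Cen(M)$.

Suppose that $T_B$ is intransitive on $B$. Then there is a second primitive quotient $\Delta'$ of $B$ on which $T_B$ acts trivially. Its socle is again induced by $M$, so $|\Delta'|\geq5$ and $H[M]^m$ acts trivially on it. Now $B$ maps onto $\Delta\times\Delta'$, where $H[M]$ has at least $|\Delta'|$ orbits, a contradiction.

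So $T_B$ is transitive on $B$. Any other conjugate $T_1$ of $T$ centralises $T_B$, and hence induces a semiregular group on the $\Cen(M)$-orbits in $B$. There are at most $|T/\Cen(T)|$ of these orbits, and $T_1$ is intransitive on them, so it fixes them all. It then induces an abelian group on each of them, so it is trivial on $B$.

If $T_B\neq T_{B'}$ for adjacent orbits $B$ and $B'$, then $T_B$ fixes all neighbours of a vertex of $B$, contrary to Lemma \ref{twin}(1). So $T_B$ is independent of $B$, and $M=T$. Define $\pi(v)$ to be the stabiliser in $T$ of the part containing $v$.
\end{proof}

Fix a component $T$. Let $\Pi$ be the quotient of $\Gamma$ by the fibres of $\pi$; no fibre contains an edge. For $\delta\in V(\Pi)$, let $\Phi_\delta$ be the fibre and $K_\delta$ the kernel of $T_\delta$ on it. Let $\varepsilon$ denote a neighbour of $\delta$. The kernel of $H$ on $V(\Pi)$ is $J_T=C_H(T)$.

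If $T$ is transitive on $V(\Pi)$, then $\Pi$ is a complete graph, the Petersen graph or its complement. Otherwise $\Pi$ is bipartite, and $T/\Cen(T)$ acts on its halves in two inequivalent ways. It is then $\PSL(d,q)$ with $d\geq3$, $\PSL(2,11)$, $M_{12}$, or $A_6$ of degree $6$. The last is impossible, as no element of order $3$ in $S_6$ is fixed-point-free in both actions. For the other three groups \emph{the fibres are pure}. Indeed, for the first two $\Pi$ is not a circulant by \cite[Lemma 2.4]{DGJ}, and $M_{12}$ has no $12$-cycle.

In all cases $T_\delta$ is transitive on the neighbours of $\delta$. So Lemma \ref{twin}(1) gives
\begin{equation}\label{kernel}
\text{if } N\lhd T_\delta \text{ and } N\leq K_\delta(T_\delta\cap K_\varepsilon),\text{ then }N\leq K_\delta.
\end{equation}
Let $T_\delta^0$ be the subgroup of $T_\delta$ that fixes each $J_T$-orbit in $\Phi_\delta$. It has index at most $2$ and acts on each such orbit through $J_T$, so $(T_\delta^0)'\leq K_\delta$. If the fibres are pure, then $T_\delta$ acts on $\Phi_\delta$ through a homomorphism $\chi_\delta:T_\delta\to J_T$, and by Lemma \ref{twin}(3),
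\begin{equation}\label{chi}
\chi_\delta=\chi_\varepsilon\ \text{ on } T_{\delta\varepsilon}.
\end{equation}

\begin{lemma}\label{product}
Suppose that $T$, or a covering group also denoted by $T$, acts on a frame $(\Lambda,R)$ as in Lemma {\rm\ref{frames}}, and that the quotient by the $R$-orbits is $T$-isomorphic to $\Pi$. Suppose that the stabiliser of each vertex of $\Lambda$ acts trivially on the corresponding fibre of $\Gamma$. Then Theorem {\rm\ref{main}(b)} holds.
\end{lemma}
\begin{proof}
Let $(x,y)$ be an arc of $\Lambda$ above $(\delta,\varepsilon)$. Then $R\cong T_\delta/T_x$ acts on $\Phi_\delta$, and $x^t\otimes\phi\mapsto\phi^t$ is a $T$-equivariant bijection from $x^T\otimes\Phi_\delta$ to the union of the fibres above $\delta^T$.

For (F1) and (F2) we do the same with $y$. Here the fibres are pure. Each element of $T_{\delta\varepsilon}$ moves $x$ and $y$ by the same element of $R$, and every element of $R$ arises. So by \eqref{chi}, both fibres can be identified with $J_T$, with $R$ acting through a single homomorphism $\chi:R\to J_T$.

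In all cases we have identified $V(\Gamma)$ with $V(\Lambda)\otimes\Phi_\delta$. Define $\Sigma$ on $\Phi_\delta$ by letting $(\phi,\psi)$ be an arc when $x\otimes\phi$ is adjacent to $y\otimes\psi$. Every edge of $\Gamma$ is a $T$-image of such an edge, so $\Gamma\cong\Lambda\otimes_R\Sigma$.

The graph $\widehat\Sigma$ is the subgraph induced on $\Phi_\delta\cup\Phi_\varepsilon$. It has no isolated vertices, because either $J_T$ is transitive on $\Phi_\delta$, or we are in (F3) and $T_x$ is transitive on the neighbours of $\delta$. So it is arc-transitive under the stabiliser in $G$ of $\{\delta,\varepsilon\}$. If the fibres are pure, it is a bicirculant over $J_T$. This includes (F4), as $S_5$ has no element of order $10$. Otherwise we are in (F3) and $H/J_T$ is regular on $q+1$ points. We may choose $\delta$ and $\varepsilon$ to be interchanged by its involution, and then $\widehat\Sigma$ is a bicirculant over the subgroup of order $2|J_T|$ in $H$.
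\end{proof}

\begin{prop}\label{comp}
One of the following holds.
\begin{enumerate}[{\rm (1)}]
\item $T$ is transitive on $V(\Pi)$, $K_\delta=T_\delta$, and $\Gamma\cong\Pi\times\Gamma_T$.
\item Theorem {\rm\ref{main}(b)} holds, with $T$ acting as in Lemma {\rm\ref{product}}.
\item Theorem {\rm\ref{main}(c)} holds, and $G$ induces $\SL(3,2)$ on $\Pi=\K_7$.
\end{enumerate}
If $\Gamma$ is a Haar graph over $H$, then {\rm(1)} holds with $\Pi$ complete, or {\rm(2)} holds with a frame {\rm(F1)}.
\end{prop}
\begin{proof}
If $T$ is transitive on $V(\Pi)$ and $K_\delta=T_\delta$, then $v\mapsto(\pi(v),v^T)$ is an isomorphism onto $\Pi\times\Gamma_T$, since $T$ is arc-transitive on $\Pi$. We go through Theorem \ref{prim}.

\smallskip
(i) If $\Pi$ is bipartite, then $T$ is a quotient of $2.M_{12}$. As $M_{11}$ is perfect, Lemma \ref{product} applies with (F2).

Otherwise $T$ is $3$-transitive on $V(\Pi)$. Either $T_\delta/\Cen(T)$ is simple, so that $T_\delta=\Cen(T)K_\delta$, or $T=M_{11}$ and $|T_\delta:K_\delta|\leq2$. Let $B$ be a $T$-orbit. The centraliser $R$ of $T$ in $\Sym(B)$ is abelian and regular on each set $B_\delta=B\cap\Phi_\delta$. By \eqref{kernel}, $T_\delta\cap K_\varepsilon=K_\delta\cap T_\varepsilon$. In both cases it follows that each element of $T_{\delta\varepsilon}$ acts on $B_\delta$ and $B_\varepsilon$ as the same element of $R$. So there is a $T$-invariant family of bijections $f_{\delta\varepsilon}:B_\delta\to B_\varepsilon$ commuting with $R$. By $3$-transitivity, $f_{\delta\varepsilon}f_{\varepsilon\zeta}=f_{\delta\zeta}r$ for all distinct $\delta,\varepsilon,\zeta$, with $r\in R$ constant. Replacing each $f$ by $fr^{-1}$, we get $r=1$. The bijections now split $B$ into $|R|$ transversals, on which $T$ acts transitively and commutes with $R$. As $T$ is perfect, $R=1$, and (1) holds.

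\smallskip
(ii) Here $T_\delta$ is $A_5$ or $\SL(2,5)$, so $K_\delta=T_\delta$. Either (1) holds, or Lemma \ref{product} applies with (B2).

\smallskip
(iii) The fibres are pure, so $T_\delta'\cong\ZZ_3$ lies in $K_\delta$. Lemma \ref{product} applies with (F4).

\smallskip
(iv) Let $p$ be the characteristic. We first show that $T$ is a quotient of $\SL(d,q)$, that is, that $Y=O_p(\Cen(T))$ is trivial. The group $T_\delta$ contains a Sylow $p$-subgroup $P$ of $T$, and $Y\leq P'$ because $T$ is perfect. If $P\leq T_\delta^0$, then $Y\leq K_\delta$. Otherwise $p=2$ and $T_\delta/\Cen(T)$ has a subgroup of index $2$, so $(d,q)=(3,2)$. If $Y\neq1$, then $T=\SL(2,7)$ and $Y\leq T_\delta''\leq K_\delta$. So $Y$ acts trivially on all fibres, and $Y=1$. We now work with $\SL(d,q)$, and take $\delta$ to be a point.

\smallskip
\emph{Let $d=2$.} The group $T_\delta'$ is the stabiliser of a vector, and $(T_\delta^0)'=T_\delta'$ unless $q=5$. Suppose that $q=5$ and $T_\delta'\not\leq K_\delta$. Then $|T_\delta:T_\delta^0|=2$, and the $T_\delta$-orbits in $\Phi_\delta$, which have equal length, have length divisible by $5$. So $T_v\leq\Cen(T)$, and $A_5$ is regular on the $\Cen(T)$-orbits in $v^T$. Its holomorph is primitive and contains the group induced by $H[T]$, contrary to Theorem \ref{prim}. Thus $T_\delta'\leq K_\delta$ for all $q$. If $q$ is odd, Lemma \ref{product} applies with (F3).

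If $\Gamma$ is a Haar graph over $H$, replace the fibres by their intersections with the two halves. They become pure, and the quotient becomes the non-incidence graph of the points and hyperplanes of $\FF_q^2$. The proof of Lemma \ref{product} then applies with (B4), for any $q$.

Suppose that $q$ is even and $K_\delta\neq T_\delta$. We show that $\Gamma$ is a Haar graph over $H$. Here $T_\delta^0=T_\delta$. For $v\in\Phi_\delta$ there is a homomorphism $\chi_v:\FF_q^*\to J_T$ such that an element of $T_\delta$ with eigenvalue $\lambda$ on $\delta$ acts on $v^{J_T}$ as $\chi_v(\lambda)$. The images of the $\chi_v$ have equal order, so they are one subgroup $L\neq1$. Its orbits are the intersections of the fibres with the $T$-orbits, and so form a $G$-invariant partition. An element of $T_{\delta\varepsilon}$ has inverse eigenvalues on $\delta$ and $\varepsilon$. So Lemma \ref{twin}(3) gives $\chi_w=\chi_v^{-1}\neq\chi_v$ for adjacent $v,w$. Hence $\Gamma$ is bipartite and $J_T$ preserves its halves. So does $H$, since $|H:J_T|=q+1$ is odd.

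\smallskip
\emph{Let $d\geq3$.} Unless $\Pi$ is the non-incidence graph, choose a basis with $\delta=\langle e_1\rangle$ and $\varepsilon=\langle e_2\rangle$ or $\langle e_1,\dots,e_{d-1}\rangle$. When $d=3$, let $\tau$ be the transvection $e_3\mapsto e_3+e_2$. It lies in $T_\delta$ and in $O_p(T_\varepsilon)\leq(T_\varepsilon^0)'\leq K_\varepsilon$.

The group $T_\delta'$ is perfect unless $(d,q)$ is $(3,2)$ or $(3,3)$. For $(3,3)$, if $T_\delta^0\neq T_\delta$, then $T_\delta^0=3^2{:}\SL(2,3)$ is generated by $\tau$ and $(T_\delta^0)'$, so $T_\delta^0\leq K_\delta$ by \eqref{kernel}. Thus $T_\delta'\leq K_\delta$, except possibly for $(3,2)$.

Assume that $T_\delta'\leq K_\delta$. If $\Pi$ is the non-incidence graph, then Lemma \ref{product} applies with (B5) for $(3,2)$, and with (B4) otherwise. If not, then $T_\delta=K_\delta(T_\delta\cap K_\varepsilon)$, as is seen from $\tau$ for $(3,2)$ and from diagonal matrices otherwise. By \eqref{kernel}, $K_\delta=T_\delta$. So (1) holds, or Lemma \ref{product} applies with (B3).

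There remains the case $T=\SL(3,2)$, $T_\delta^0=A_4$ and $T_\delta/K_\delta\cong S_3$. The fibres are mixed, so $\Pi=\K_7$ and $G=T\times C_G(T)$. We now view $V(\Pi)$ as the set of lines of the Fano plane, so that $K_\delta$ is the pointwise stabiliser of $\delta$. The involutions of $T_\delta/K_\delta$ interchange the two $J_T$-orbits in $\Phi_\delta$, and its orbits have equal length. So it is semiregular on $\Phi_\delta$.

Let $X$ be the set of $T$-orbits on pairs $(v,x)$, where $x$ is a point of the line $\pi(v)$, and put $f_v(x)=(v,x)^T$. For fixed $x\in\delta$, each element of $X$ is $f_v(x)$ for exactly two vertices $v\in\Phi_\delta$, one from each $J_T$-orbit. So $J_T$ is regular on $X$. Each $T$-orbit on vertices gives three elements of $X$. These triples are permuted by $C_G(T)$, so they are the cosets of a subgroup of $J_T$. The map $v\mapsto f_v$ identifies the vertices with the bijections from lines to triples.

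If distinct lines $\pi(v)$ and $\pi(w)$ meet in $x$, then the $T$-orbit of $(v,w)$ is determined by $(f_v(x),f_w(x))$. This is because the stabiliser of the two lines acts independently on their remaining pairs of points. Hence $\Gamma\cong F(\Sigma)$ for a $C_G(T)$-arc-transitive circulant $\Sigma$ on $X$. Finally, $H[T]$ has order $21$ and acts non-trivially on $V(\Pi)$, so $7\nmid|J_T|$. Thus (3) holds.

\smallskip
If $\Gamma$ is a Haar graph over $H$, then $H[T]$ is transitive on each $T$-orbit and $T_\delta^0=T_\delta$. This excludes $M_{12}$, case (iii) and conclusion (3), and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Gamma$ has twins, then it is $\Sigma[\overline{\K_b}]$, where $\Sigma$ is the quotient by the twin classes, and (a) holds. Otherwise take $G=\Aut(\Gamma)$. If $E\neq1$, then Proposition \ref{comp} gives (a), (b) or (c); recall from case (iii) of its proof that (b) holds whenever $\Pi$ is the Petersen graph or its complement. If $E=1$, then $J=H$, and Propositions \ref{px} and \ref{twelve} give (d) or (e).

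For sharpness, take as vertices the pairs consisting of a vertex of $\K_{3,3}$ and an $\FF_2$-labelling of its three edges with sum zero. Join two pairs if they lie above adjacent vertices and agree on the common edge. (Compare the core-free Nest graph of order $24$ in \cite{K22}.) This graph is connected, has no twins, and has order $24$ and valency $6$. It is arc-transitive under $P\rtimes\Aut(\K_{3,3})$, where $P$ is the cycle space of $\K_{3,3}$.

Let $h$ be the product of a rotation of order $6$ of a hexagon of $\K_{3,3}$ and an element of $P$ containing three edges of that hexagon. Then $h^6\in P$ is the hexagon, so $H=\langle h\rangle$ is semiregular of order $12$. The element $h^6$ is not central and $h^4$ does not centralise $P$, so $H$ has trivial core.

Finally, none of (a)--(d) holds. The order excludes (c) and (F4), and the valency excludes (d). Any other product in (a) or (b) of order $24$ and without twins has valency divisible by $5$, $7$, $11$, $12$ or $23$.
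\end{proof}

\section{Haar graphs, twice odd order and small valency}\label{sec:last}

In this section we prove the two classifications and compare them with earlier lists.

\subsection{Cyclic Haar graphs}

The groups $A_4$ and $\SL(2,3)$ can play the part of a component.

\begin{lemma}\label{solv}
Suppose that $\Gamma$ is a Haar graph over $H$. Then either $J=Z$, or $G$ has a normal subgroup $T\cong A_4$ or $\SL(2,3)$ that preserves the halves and centralises $EZ$, with $|T_v|=3$ and $C_J(T)=Z$.
\end{lemma}
\begin{proof}
The normal closure $C$ of $H$ preserves the halves, so all normal subgroups of $G$ in $C$ are pure. By Lemma \ref{four}, Section \ref{sec:core} applies, and we use its notation. If $Q=Z_0$, then $J=Z$ by Lemma \ref{Q}(2). So let $Q\neq Z_0$.

If $A$ is not cyclic, then Lemma \ref{affine} and $(*)$ show that $|\Omega_1(A)|=4$ is the $2$-part of $n$. So $Q=A\cong\ZZ_2^2$, and $Z_0=1$ by Lemma \ref{core}. If $A$ is cyclic, then Lemmas \ref{affine} and \ref{core} give $A=Z_0$ and $e=2$. By Lemma \ref{Q}, $k^2\in Q\setminus Z_0$. So $|Z_0|=2$, as in Case 1 of Proposition \ref{twelve}, and $|W|=4$ by Lemmas \ref{Q}(4) and \ref{square}. In both cases $Q$ is semiregular, and $G$ is irreducible on $Q/Z_0$ by Lemma \ref{core}. In the second case this forces $Q\cong Q_8$.

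Let $K$ be the kernel of $C$ on the $Q$-orbits. It is normal in $G$ and contains $k$, which induces an involution on $Q/Z_0$. So $K$ induces $S_3$ on $Q/Z_0$, and the kernel of this action is $Q$ by Lemma \ref{Q}(2). Take $T$ to be the preimage of $A_3$. Then $C_J(T)\leq C_{QZ}(T)=Z$, and the other properties are clear.
\end{proof}

For this $T$, put $\pi(v)=T_v$. Then $\Pi=\K_4$, and the kernel of $H$ on $V(\Pi)$ is $J_T=C_H(T)$, since $\Aut(T)\cong S_4$. As $T_v$ acts trivially on the fibre containing $v$, the argument for $d=2$ in Proposition \ref{comp} applies. It gives conclusion (1) for $A_4$, and a product with the triple (B4) for $q=3$ in the case of $\SL(2,3)$.

\begin{proof}[Proof of Theorem \ref{haar}]
Suppose that (1)--(3) hold. Then $\Haar(H,S)$ is isomorphic to the quotient of
\[ \Haar(Z\oplus L_1\oplus\dots\oplus L_s,\ D_0\times D_1\times\dots\times D_s) \]
by $N=\{(-\sum r_i,r_1,\dots,r_s)\mid r_i\in R_i\}$. The groups of Lemma \ref{frames}, each acting on its own coordinate, centralise $N$, as do the translations of $Z$. A map in (2) gives the automorphism $(x,0)\mapsto(ux,0)$, $(x,1)\mapsto(ux+b,1)$ of $\Haar(Z,D_0)$. By (3) we can combine it with field automorphisms on the coordinates of type (B4), so that it acts as multiplication by $u$ on every $R_i$. It then normalises $N$. These automorphisms generate an edge-transitive group, which acts on the quotient.

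Conversely, let $\Gamma=\Haar(H,S)$ be edge-transitive, with $0\in S$. It has no twins, and it is arc-transitive because $(x,i)\mapsto(-x,1-i)$ reverses an edge. Take $G=\Aut(\Gamma)$. Let $T_1,\dots,T_s$ be the components of $G$, together with the group of Lemma \ref{solv} if $J\neq Z$. They commute with each other, and the groups $J_i=C_H(T_i)$ intersect in $Z$. Put $L_i=H[T_i]$ and $R_i=L_i\cap J_i$.

We claim that $S$ is a translate of $D_i+S_i$, where $S_i\subseteq J_i$ and $(L_i,R_i,D_i)$ is basic. If Proposition \ref{comp}(1) holds for $T_i$, then $H=L_i\oplus J_i$ and the claim holds with (B1). Otherwise $\Gamma\cong\Haar(L,D)\otimes_R\Sigma$, where $\Sigma$ is a Cayley digraph of $J_i$ and $R$ acts through $\chi:R\to J_i$. So $L$ acts on $\Gamma$, commuting with $J_i$.

We can choose this isomorphism so that $L$ and $H$ induce the same group on the set of fibres. For (B2) and (B5) this is Sylow's theorem. For (B3) and (B4) it follows from Theorem \ref{prim} and the conjugacy of Singer subgroups, the case $(d,q)=(2,3)$ being clear. The exception for $(2,8)$ does not arise: there $\chi$ is non-trivial, hence injective, and $H$ centralises its image, so $H$ induces no field automorphism. By Lemma \ref{twin}(3), an automorphism that fixes every fibre and centralises $J_i$ lies in $J_i$. Comparing orders, $H$ is the product of $J_i$ and the image of $L$. This image is $L_i\cong L/\ker\chi$, and the claim follows. (The quotient of (B5) by $R$ is (B4) for $q^d=2^3$.)

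Translate $D_i$ within $L_i$ so that $0\in D_i$ and $S=D_i+(S\cap J_i)$. This is possible because $0\in S$ and $D_i$ meets each coset of $J_i$ at most once. For $j\neq i$, the group $T_i$ centralises $T_j$, so its orbits lie in fibres for $T_j$, and $L_i\leq J_j$. Also $L_i+J_i=H$. This gives (1), and by induction
\[ S=D_1+\dots+D_s+D_0,\qquad\text{where } D_0=S\cap Z. \]

Let $X$ be the stabiliser in $G$ of the vertex $v=(0,0)$ and the block $Z\times\{1\}$. It is transitive on $D_0\times\{1\}$. An element $g\in X$ acts on the block as $x\mapsto ux+b$, where $u$ describes conjugation by $g$ on $Z$. This gives (2). For a triple of type (B4), $g$ normalises the stabiliser $(T_i)_\delta$ of the fibre of $v$, so it induces a field automorphism on the quotient $\FF_q^*$ of $(T_i)_\delta$. The map $\chi_\delta$ onto $R_i$ commutes with conjugation by $g$, and (3) follows.
\end{proof}

\subsection{Twice odd order}

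\begin{proof}[Proof of Corollary \ref{odd}]
The listed graphs are arc-transitive bicirculants. Indeed, let $\Sigma$ be a circulant over $\ZZ_m$. Then $\Pi\times\Sigma$ is a bicirculant over $\ZZ_5\times\ZZ_m$, and $F(\Sigma)$ is one over $\ZZ_7\times\ZZ_m$. The latter is arc-transitive under the product of $\SL(3,2)$ and the group in the definition of admissibility. Each of (a)--(d) is closed under lexicographic products with $\overline{\K_b}$, so for the converse we may assume that $\Gamma$ has no twins. If $\Gamma$ is bipartite, then $H$ preserves its halves and (b) holds.

Let $\Gamma$ be non-bipartite. We show by induction that it is a circulant, or is as in (c) or (d) with $b=1$. In the last two cases we also show that $G$ has a block system on which it induces $A_5$ or $S_5$ of degree $10$, or $\SL(3,2)$ of degree $7$.

As $4\nmid2n$, Section \ref{sec:core} applies and $|Q|\leq2$. So $J=Z$ by Lemma \ref{Q}(2). Since $H$ is not normal in $G$, there is a component $T$, and we apply Proposition \ref{comp}. The frames (F1) and (F2) give bipartite graphs. For (F3) and (F4), $|V(\Pi)|$ is even, so the fibres are pure and $T_\delta/K_\delta$ has odd order. For (F4) this group is a quotient of $\ZZ_4$. For (F3) it has order at most $2$ by \eqref{chi}, since an element of $T$ interchanging $\delta$ and $\varepsilon$ inverts $T_{\delta\varepsilon}$. So $K_\delta=T_\delta$ in both cases.

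Thus we have Proposition \ref{comp}(3) and are done, or $\Gamma\cong\Pi\times\Gamma_T$ and $H=H[T]\times J_T$. If $|V(\Pi)|$ is even, then $\Gamma_T$ is a circulant over $J_T$, whose order is prime to $|V(\Pi)|$. This gives (a) or (c). Otherwise $\Pi=\K_m$, and $\Gamma_T$ is a non-bipartite bicirculant without twins, of order prime to $m$. The claim follows by induction, since $\K_m\times F(\Sigma)\cong F(\K_m\times\Sigma)$.

The graphs in (a) and (b) are dihedrants. Conversely, $\SL(3,2)$ of degree $7$ and $S_5$ of degree $10$ have no transitive dihedral subgroup, so an arc-transitive dihedrant is as in (a) or (b).
\end{proof}

\subsection{Comparison with earlier lists}

In Theorem \ref{haar} the valency is $|D_0||D_1|\cdots|D_s|$, and $|D_i|\geq3$ for $i\geq1$. So if the valency is prime or equal to $4$, then either $H$ is normal in the automorphism group, or the graph comes from a single basic triple. For valency $3$, $4$ and $5$ the basic triples have $|L|$ in $\{4,7,8\}$, $\{5,7,13,14,15\}$ and $\{6,11,12,21,24\}$ respectively, in agreement with \cite{MP,KKM,AHK}.

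The frame (F2) does occur. In Paley's model, its underlying graph has two copies of $(\FF_{11}^2\setminus\{0\})/(\FF_{11}^*)^2$ as vertices, with $x$ adjacent to $y'$ when $x=y$ or $\det(x,y)$ is a non-zero square. A Singer cycle $\sigma$ of $\GL(2,11)$ has non-square determinant, and $-1$ is a non-square. So $x\mapsto(x^\sigma)'$, $y'\mapsto y^\sigma$ is an automorphism with two cycles of length $24$. The vertex stabiliser $M_{11}$ is $2$-transitive on the $12$ neighbours. This graph is therefore a $2$-arc-transitive bicirculant of order $48$, although it does not appear in the list in the cited version of \cite{Jin}.

\end{document}
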